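\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A phase transition for consensus based optimization\\ with finitely many particles and jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse consensus based optimization (CBO) as it is implemented: with $N$ particles, a fixed weight parameter, a fixed time step, and independent component-wise Wiener and jump noise of any strength. Each step multiplies every coordinate of a particle's displacement from the consensus point by a random factor $\eta$. We prove that a single Lyapunov exponent $\Lambda_N$, which does not depend on the objective, the dimension or the weight parameter, decides whether premature consensus can occur, and that $\Lambda_N=\log\E|\eta|+O(\log\log N/\log N)$. For Lipschitz objectives on a box and large fixed $N$, this leads to a phase diagram. If $\E|\eta|<1$, the particles almost surely converge to a point that is not a minimizer. If $\E\log|\eta|<0<\log\E|\eta|$, and a mixed moment condition holds which is automatic for independent coordinates, the best value found converges almost surely to the global minimum, wherever the particles start. For small time steps, we obtain an explicit critical jump intensity separating almost sure failure from almost sure success. It does not depend on the strength of the Wiener noise.
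\end{abstract}

\section{Introduction}

Population-based methods are widely used to minimize functions that are non-convex, non-smooth or available only through evaluations. Their characteristic failure is \emph{premature convergence}: the population shrinks to a point before it has located a global minimizer. The usual remedy is stronger noise, with the strength found by trial and error.

Consensus based optimization (CBO), introduced in \cite{PTTM}, is a method of this kind that is simple enough to be analysed. Particles drift at rate $\beta$ towards a weighted average which favours low values of the objective $f$. They are perturbed by noise of strength $\sigma$, proportional to their displacement from that average. For component-wise noise, the mean-field convergence theory requires at least $\sigma^2<2\beta$. The Rastrigin experiments of \cite{CJLZ}, however, use $\beta=1$ and $\sigma=5.1$. Kalise, Sharma and Tretyakov \cite{KST} added compound Poisson jumps and saw the success rate on the Rosenbrock function rise from a few percent to as much as $96\%$. In their convergence theorem the jumps are one more source of variance for the drift to overcome, so it does not account for this gain. Premature collapse of the finite system is singled out as a main obstacle in \cite{FHKM}, where it is avoided by changing the model.

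In this paper we determine when the implemented scheme converges prematurely, and when jumps prevent this. Let $\eta$ be the random factor by which one step multiplies a coordinate of the displacement (see (\ref{eq:eta})). Our contributions are as follows.
\begin{itemize}
\item[(i)] For every $N\ge2$ we identify an exponent $\Lambda_N$, depending only on $N$ and the law of $\eta$, such that consensus is impossible if $\Lambda_N>0$, and can occur in any open set if $\Lambda_N<0$. When it occurs, its rate is exactly $\Lambda_N$, and the limit is almost surely different from any given minimizer (Theorem~\ref{th:dich}). This holds in every dimension and for every locally Lipschitz objective.
\item[(ii)] We prove that $\Lambda_N=\log\E|\eta|+O(\log\log N/\log N)$ (Theorem~\ref{th:L1}). Thus the threshold for a large swarm is $\E|\eta|=1$. It is neither the condition $\E\eta^2=1$ suggested by variance estimates, nor the condition $\E\log|\eta|=0$ for the stability of one particle. For $\beta=1$ and time step $0.01$ without jumps, the threshold is $\sigma\approx5.09$.
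\item[(iii)] For Lipschitz objectives on a box we obtain a phase diagram (Theorem~\ref{th:phase}). Below the threshold the algorithm fails almost surely. In a window above it, a large but fixed number of particles finds the exact global minimum almost surely. All parameters stay constant, and the initial particles may be concentrated far from the minimizer.
\item[(iv)] For the scheme of \cite{KST} with a small time step, we find the critical jump intensity (Corollary~\ref{cor:jumps}). For standard Gaussian jumps with unit coefficient it is approximately $6\beta$. Without jumps the scheme fails almost surely, whatever the fixed value of $\sigma$.
\end{itemize}

Earlier results on the finite system, reviewed in Section~\ref{sec:review}, either treat contracting regimes or use a different noise. To our knowledge, no sharp criterion for premature convergence was known for independent noise. Our positive result concerns the best value found, and its rate is that of uniform random search. We make no claim of efficiency in high dimension.

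Two ideas come from elsewhere. Deciding the stability of an invariant set by the Lyapunov exponent of a linearization is the standard method of stochastic persistence theory (see e.g.\ \cite{BS}). That redistribution among many agents turns geometric-mean growth into arithmetic-mean growth is familiar for positive multipliers, from wealth models and directed polymers \cite{BM,BBL,CD}. In CBO the multipliers change sign and the interaction subtracts the mean, so cancellations must be controlled. In addition, some coordinates can collapse while others keep the weights far from uniform. Sections~\ref{sec:lyap} and~\ref{sec:global} deal with these two difficulties.

Section~\ref{sec:models} describes the scheme. Section~\ref{sec:lyap} studies $\Lambda_N$, and Section~\ref{sec:conv} contains the convergence results. In Section~\ref{sec:num} we evaluate the threshold for published parameter choices. Constants $c,C>0$ may change from line to line, and $\diag(U)$ is the diagonal matrix with diagonal $U$.

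\section{CBO schemes: known results and the setting}\label{sec:models}

\subsection{Review of the existing results}\label{sec:review}

Convergence of the mean-field dynamics to a neighbourhood of the minimizer was proved in \cite{CCTT,CJLZ,KST} for well-prepared initial laws, and in \cite{FKR} on a finite time interval without that restriction. Jumps of $\alpha$-stable type are treated at the mean-field level in \cite{AAFH}. Quantitative mean-field limits \cite{GHV,BRV} transfer such results to the particle system on finite time intervals. Bounds uniform in time are available for small noise \cite{GHKV}.

For fixed $N$, consensus is proved in \cite{HJK} when all particles share the same noise, and in \cite{KHJK} for independent noise that is small in terms of $N$. Exponential stability under conditions on the parameters is studied in \cite{GHN}. The variant in \cite{BHW} replaces the weighted average by the best particle. The long-time results of \cite{BDP,FHKM} use additive noise, for which a collapsed swarm is no longer an equilibrium.

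\subsection{The jump-diffusion scheme}

We consider the Euler scheme of \cite[Section 2.2.3]{KST} with constant coefficients and independent particle noises. With $y^i_k=X^i_k-\bar X_k$, it can be written as
\begin{equation}\label{eq:scheme}
X^i_{k+1}=\bar X_k+\diag(\eta^i_{k+1})\,y^i_k,\qquad
\bar X_k=\frac{\sum_{i=1}^NX^i_ke^{-\alpha f(X^i_k)}}{\sum_{i=1}^Ne^{-\alpha f(X^i_k)}},
\end{equation}
where $N\geq 2$, $\alpha>0$, and the $\eta^i_k$ are independent copies of
\begin{equation}\label{eq:eta}
\boldsymbol\eta=(1-\beta h)\mathbf 1+\sigma\sqrt h\,\xi+\gamma\sum_{j=1}^{\nu}Z_j\in\R^d.
\end{equation}
Here $h$ is the time step, $\xi$ is a standard Gaussian vector, $\nu$ is Poisson with mean $\lambda h$, and the jump sizes $Z_j$ have i.i.d.\ centred components. For $\lambda=0$ this is the full-batch scheme of \cite{CJLZ}. We use only the following properties.

\begin{assumption}\label{as:noise}
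The vectors $\eta^i_k$ are i.i.d.\ copies of $\boldsymbol\eta=s\xi+\zeta$, where $s>0$, $\xi$ is standard Gaussian in $\R^d$, and $\zeta$ is independent of $\xi$ and has identically distributed square-integrable components.
\end{assumption}

\begin{assumption}\label{as:f}
Either $Q=\R^d$ and $f$ is locally Lipschitz, or $Q=[0,1]^d$, $f$ is Lipschitz on $Q$ and $f=+\infty$ outside $Q$. In the second case we set $\bar X_k=\bar X_{k-1}$ when no particle is in $Q$.
\end{assumption}

\begin{assumption}\label{as:init}
The initial particles lie in $Q$, have a joint density, and are independent of the noise.
\end{assumption}

These assumptions are in force throughout. Any box reduces to $[0,1]^d$ by an affine change of each coordinate, which leaves (\ref{eq:scheme}) invariant. For the box we write $\osc f=\max_Qf-\min_Qf$ and $\underline w=e^{-\alpha\osc f}$. A particle in $Q$ then has normalized weight at least $\underline w/N$.

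The second subscript $l$ denotes a coordinate, $(\F_k)$ is the natural filtration, and $\eta$ is a generic component of $\boldsymbol\eta$. We put
\begin{equation}\label{eq:exps}
\psi=\log\E|\eta|,\qquad \chi=\E\log|\eta|,\qquad \chi'=\max_{l\ne l'}\E\big(|\eta_l|\log|\eta_{l'}|\big).
\end{equation}
Jensen's inequality gives $\chi<\psi$. If the components are independent, then $\chi'=e^\psi\chi$. For $d=1$, conditions on $\chi'$ are void. We also write
\[
f_m=\inf f,\qquad f^{\rm best}_k=\min_{j\le k}\min_if(X^i_j).
\]
We say that \emph{consensus} occurs if all particles converge to the same point $X_\infty$.

The vector $\boldsymbol\eta$ has a continuous positive density. Moreover, if $U\neq0$ and $V$ are functions of the initial data and of all noise variables other than $\xi^i_{k,l}$, then conditionally on those variables
\begin{equation}\label{eq:anti}
\PP\big(|U\eta^i_{k,l}+V|\le t|U|\big)\le t/s,\qquad \E\log|U\eta^i_{k,l}+V|\ge\log|U|-1/s.
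\end{equation}
The second bound follows by integrating the first. By induction, almost surely the particles are pairwise distinct in every coordinate at all times. Also $y^i_{0,l}\ne0$ a.s., because the equation $y^i_{0,l}=0$ determines $X^i_{0,l}$ from the other particles.

\subsubsection{Discussion}

The role of $\E|\eta|$ can be seen informally. In a nearly collapsed swarm the weights are almost equal. A particle at distance $r$ from the others moves the average by about $r/N$, and so gives each of the $N$ particles a displacement of that size. This exchange preserves the order of the sum of the displacements. Between exchanges, the sum grows by the factor $\E|\eta|$ per step.

For (\ref{eq:eta}) we have $\E|\eta|=1-\beta h+2\E\max(-\eta,0)$. Hence only moves that carry a particle \emph{across} the consensus point work against the drift. Jumps make such moves with probability of order $h$, while Wiener increments do so with probability exponentially small in $1/h$. If instead all particles share the same noise, their differences are multiplied exactly by $\eta$, and the exponent is $\chi$. Independence is what opens the window $\chi<0<\psi$.

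\section{The Lyapunov exponent of a collapsed swarm}\label{sec:lyap}

Let $P=I-N^{-1}\mathbf 1\mathbf 1^\top$ be the orthogonal projection of $\R^N$ onto $H=\mathbf 1^\perp$. Let $D_k=\diag(\eta^1_k,\dots,\eta^N_k)$, where in this section the $\eta^i_k$ are independent copies of the scalar $\eta$. Put $A_k=PD_k$ and $B_T=A_T\cdots A_1P$. For equal weights, $A_k$ propagates one coordinate of the centred configuration. By subadditivity,
\begin{equation}\label{eq:Lambda}
\Lambda_N:=\lim_{T\to\infty}\frac1T\E\log\|B_T\|=\inf_{T\ge1}\frac1T\E\log\|B_T\|,
\end{equation}
where $\|\cdot\|$ is the Euclidean operator norm. We write $|B|_{\max}$ for the largest modulus of an entry of $B$, and
\[
\Gamma_T(u)=\E\log\frac{\|A_T\cdots A_1u\|_\infty}{\|u\|_\infty},\qquad u\in H\setminus\{0\}.
\]

\begin{lemma}\label{lem:rand}
For every $T\ge0$,
\begin{equation}\label{eq:rand}
(T+2)\Lambda_N\ge\E\log|B_T|_{\max}-\log N-2/s.
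\end{equation}
In particular $\Lambda_N$ is finite. Moreover, $\Gamma_T(u)/T\to\Lambda_N$ uniformly in $u\in H\setminus\{0\}$.
\end{lemma}
\begin{proof}
Write $A_{T+2}\cdots A_1u=B'D_2PD_1u$, where $B'$ has the law of $B_T$ and is independent of $D_1$ and $D_2$. Choose $m,i,j$ with $|B'_{mi}|=|B'|_{\max}$ and $|u_j|=\|u\|_\infty$. The $m$-th entry of $B'D_2PD_1u$ is affine in $\eta^i_2$ with slope $B'_{mi}(PD_1u)_i$. In turn, $(PD_1u)_i$ is affine in $\eta^j_1$ with slope $P_{ij}u_j$, and $|P_{ij}|\ge1/N$. Two applications of (\ref{eq:anti}) give
\begin{equation}\label{eq:Gamma}
\Gamma_{T+2}(u)\ge\E\log|B_T|_{\max}-\log N-2/s.
\end{equation}
We iterate this over consecutive blocks and use $\Gamma_n(u)\le\E\log\|B_n\|+\frac12\log N$ to get (\ref{eq:rand}). The case $T=0$ gives finiteness. Since $|B_T|_{\max}\ge\|B_T\|/N$, (\ref{eq:Lambda}) and (\ref{eq:Gamma}) give $\Gamma_{T+2}(u)\ge T\Lambda_N-2\log N-2/s$. Together with the upper bound on $\Gamma_n$, this proves uniform convergence.
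\end{proof}

We need an exponential change of measure. Let $\tilde\PP$ be the law under which the multipliers are i.i.d.\ with density $|\eta|e^{-\psi}$ relative to their original law, and set
\begin{equation}\label{eq:tilt}
a=\tilde\E\log|\eta|,\qquad J=a-\psi.
\end{equation}
Then $J>0$, since it is the relative entropy of two different laws.

\begin{theorem}\label{th:L1}
There is a constant $C$, depending only on the law of $\eta$, such that for all $N\ge3$
\[
\big|\Lambda_N-\log\E|\eta|\big|\le C\,\frac{\log\log N}{\log N}.
\]
\end{theorem}
\begin{proof}
\emph{Upper bound.} Let $1<p\le2$ and $u\in H$. Then $A_1u=D_1u-M\mathbf 1$, where
\[
M=\frac1N\sum_j(\eta^j_1-\E\eta)u_j.
\]
The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum_jV_j|^p\le2\sum_j\E|V_j|^p$ for independent centred $V_j$. Applying it to $M$ and using Minkowski's inequality, we get
\[
\big(\E\|A_1u\|_p^p\big)^{1/p}\le\kappa_p\|u\|_p,\qquad \kappa_p=(\E|\eta|^p)^{1/p}+CN^{-(1-1/p)}.
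\]
Iterating for the vectors of a basis of $H$ and applying Jensen's inequality gives $\Lambda_N\le\log\kappa_p$. By interpolation between $L^1$ and $L^2$, we have $\log(\E|\eta|^p)^{1/p}\le\psi+C(1-1/p)$. The choice $1-1/p=\log\log N/\log N$ gives the upper bound.

\emph{Lower bound.} We may assume that $N$ is large. Let $\Pi=D_T\cdots D_1$, and let $\pi$ be the $(T+2)$-th largest of the numbers $|\Pi_{ii}|$. The product $B_T$ contains $T+1$ factors $P$, and each differs from $I$ by a matrix of rank one. Hence $B_T-\Pi$ has rank at most $T+1$. So there is a vector $z\ne0$, supported on the $T+2$ indices with the largest $|\Pi_{ii}|$, such that $B_Tz=\Pi z$. Reading this identity at an index where $|z_i|$ is maximal, we obtain
\begin{equation}\label{eq:rank}
|B_T|_{\max}\ge\pi/(T+2).
\end{equation}

The variables $S_i=\log|\Pi_{ii}|$ are independent sums of $T$ copies of $\log|\eta|$. Under $\tilde\PP$, $\log|\eta|$ has positive variance and a finite third absolute moment. The Berry--Esseen theorem therefore provides $C_1$ such that $\tilde\PP(0\le S_1-aT\le C_1)\ge cT^{-1/2}$ for large $T$. Consequently
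\[
\PP(S_1\ge aT)=\tilde\E\big(e^{\psi T-S_1};\,S_1\ge aT\big)\ge cT^{-1/2}e^{-JT}.
\]
Let $T$ be the largest integer with $T^3e^{JT}\le N$. Then $T$ is of order $\log N$, and $\log N\le JT+C\log T$. The number of $i$ with $S_i\ge aT$ is binomial with mean at least $cT^{5/2}$. By Chernoff's bound, $\PP(\log\pi<aT)\le e^{-cT^2}$.

In all cases $\log\pi\ge-\sum_{i\le T+2}|S_i|$, and this sum has $L^2$ norm $O(T^2)$. Hence $\E\log\pi\ge aT-C$ by the Cauchy--Schwarz inequality. Now (\ref{eq:rand}) and (\ref{eq:rank}) give
\[
(T+2)\Lambda_N\ge aT-JT-C\log T=\psi T-C\log T,
\]
which is the lower bound.
\end{proof}

\section{Convergence results}\label{sec:conv}

In Section~\ref{sec:prem} we show that the sign of $\Lambda_N$ decides whether consensus is possible. In Section~\ref{sec:global} we show that, for $\psi>0$ and large $N$, the swarm stays spread out in all coordinates at once for a positive fraction of the time. Section~\ref{sec:phase} combines the two results.

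\subsection{Premature consensus}\label{sec:prem}

For the next two lemmas, let $Q=\R^d$, let $f$ be globally Lipschitz, and let the initial configuration be deterministic. Denote by $\mu_{k,l}$ the arithmetic mean of the $X^i_{k,l}$, and put
\[
u_{k,l}=(X^i_{k,l}-\mu_{k,l})_{i\le N}\in H,\qquad r_{k,l}=\|u_{k,l}\|_\infty,\qquad r_k=\max_lr_{k,l},\qquad m_{k,l}=\max_i|y^i_{k,l}|.
\]
Then $r_{k,l}/2\le m_{k,l}\le2r_{k,l}$. Let $A_{k,l}$ be the matrix $A_k$ formed from the $l$-th components of the multipliers, and let $G_k=4\max_{i,l}|\eta^i_{k,l}|$. Since $u_{k+1,l}=A_{k+1,l}(y^i_{k,l})_{i\le N}$, we have
\begin{equation}\label{eq:onestep}
r_{k+1,l}\le G_{k+1}r_{k,l},\qquad \PP(r_{k+1,l}\le t\,r_{k,l}\mid\F_k)\le4t/s\quad\text{if }r_{k,l}>0.
\end{equation}
For the second bound, apply (\ref{eq:anti}) to $2r_{k+1,l}\ge|\eta^i_{k+1,l}y^i_{k,l}-\eta^j_{k+1,l}y^j_{k,l}|$, where $|y^i_{k,l}|=m_{k,l}$ and $j\ne i$.

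The normalized weights differ from the uniform ones by at most $\min(2,e^{Cr_k}-1)\le C'r_k$ in $\ell^1$. Therefore
\begin{equation}\label{eq:mean}
|\bar X_{k,l}-\mu_{k,l}|\le Cr_kr_{k,l}.
\end{equation}
Summing the resulting errors over $T$ steps gives
\begin{equation}\label{eq:lin}
\|u_{T,l}-A_{T,l}\cdots A_{1,l}u_{0,l}\|_\infty\le L_T\,r_0\,r_{0,l},\qquad L_T=CT\prod_{j=1}^T(1+G_j)^2.
\end{equation}

\begin{lemma}\label{lem:rate}
If $r_{0,l}>0$, then $k^{-1}\log r_{k,l}\to\Lambda_N$ almost surely on the event $\{r_k\to0\}$.
\end{lemma}
\begin{proof}
Fix $T$. By (\ref{eq:onestep}), $\log(r_{T,l}/r_{0,l})$ is bounded in $L^2$, uniformly in the initial configuration. The same is true of its linearized version, which corresponds to constant $f$. By (\ref{eq:lin}), their difference tends to zero in probability as $r_0\to0$, uniformly, and hence also in $L^1$. Thus
\[
\E\big(\log(r_{(n+1)T,l}/r_{nT,l})\mid\F_{nT}\big)=\Gamma_T(u_{nT,l})+o(1)\qquad\text{as }r_{nT}\to0.
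\]
By the strong law for martingales with $L^2$-bounded increments, on $\{r_k\to0\}$ all limit points of $(nT)^{-1}\log r_{nT,l}$ lie between $\inf\Gamma_T/T$ and $\sup\Gamma_T/T$. The one-step increments of $\log r_{k,l}$ are $o(k)$ a.s.\ by the Borel--Cantelli lemma, so the same holds along all $k$. Now let $T\to\infty$ and use Lemma~\ref{lem:rand}.
\end{proof}

\begin{lemma}\label{lem:freeze}
Let $\Lambda_N<0$. For all $B,\kappa>0$ there is $p_0>0$ with the following property. If $\max_lm_{0,l}\le B$, then with probability at least $p_0$ consensus occurs and
\[
|X^i_{k,l}-\bar X_{0,l}|\le\kappa\,m_{0,l}\qquad\text{for all }k\ge1,\ i,\ l.
\]
\end{lemma}
\begin{proof}
Choose $T$ with $\E\log\|B_T\|_\infty<0$, where $\|\cdot\|_\infty$ is the operator norm on $\ell^\infty$. Then choose $p\in(0,1)$ with $\E\|B_T\|_\infty^p<1$. By (\ref{eq:onestep}), (\ref{eq:lin}) and dominated convergence, there are $\varepsilon_0>0$ and $q<1$ such that $\E r_{T,l}^p\le q\,r_{0,l}^p$ whenever $r_0\le\varepsilon_0$.

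Let $\tau=\inf\{n:r_{nT}>\varepsilon_0\}$. Then $\E(r^p_{nT,l};\tau\ge n)\le q^nr^p_{0,l}$. Summing over $n$ and using (\ref{eq:onestep}) within blocks, we get
\[
\PP(\tau<\infty)\le\frac{d}{1-q}\Big(\frac{r_0}{\varepsilon_0}\Big)^p,\qquad
\E\Big(\sum_{k<\tau T}(2+G_{k+1})r_{k,l}\Big)^p\le Cr_{0,l}^p.
\]
Note that $|X^i_{k+1,l}-X^i_{k,l}|\le(2+G_{k+1})r_{k,l}$. So there are $\varepsilon_1,M>0$ such that, if $r_0\le\varepsilon_1$, the following holds with probability at least $1/2$: consensus occurs, and for every $l$ each particle travels a total distance at most $Mr_{0,l}$ in coordinate $l$.

Now take any configuration with $\max_lm_{0,l}\le B$. With a fixed positive probability, all multipliers of the first step have modulus at most $\varepsilon$. In that case $|X^i_{1,l}-\bar X_{0,l}|\le\varepsilon m_{0,l}$ and $r_{1,l}\le2\varepsilon m_{0,l}$. Choose $\varepsilon$ with $2\varepsilon B\le\varepsilon_1$ and $(1+2M)\varepsilon\le\kappa$, and apply the previous paragraph from time $1$.
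\end{proof}

We return to Assumptions~\ref{as:noise}--\ref{as:init}. Let $\mathcal C$ be the event that consensus occurs at an interior point of $Q$.

\begin{theorem}\label{th:dich}
Let $N\ge2$, $d\ge1$ and $\alpha>0$ be arbitrary. If $\Lambda_N>0$, then $\PP(\mathcal C)=0$. If $\Lambda_N<0$, then the following statements hold.
\begin{itemize}
\item[(a)] $\PP(\mathcal C,\ X_\infty\in O)>0$ for every non-empty open set $O\subset Q$.
\item[(b)] $\mathcal C$ occurs a.s.\ on $\{\liminf_k\max_i|X^i_k|<\infty\}$. If $Q$ is the box and $\chi<0$, then $\PP(\mathcal C)=1$.
\item[(c)] On $\mathcal C$, $k^{-1}\log\max_{i,j}|X^i_k-X^j_k|\to\Lambda_N$ a.s.
\item[(d)] $\PP(\mathcal C,\ X_\infty=x)=0$ for every $x$. If $f$ has at most countably many global minimizers, then $\lim_kf^{\rm best}_k>f_m$ a.s.\ on $\mathcal C$.
\end{itemize}
\end{theorem}
\begin{proof}
For a compact convex set $\mathcal K\subset Q$, extend $f|_{\mathcal K}$ to a globally Lipschitz function. The two schemes agree while all particles stay in $\mathcal K$. This allows us to apply the two lemmas locally.

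On $\mathcal C$, from some time on the particles stay in one of countably many such sets $\mathcal K$. Lemma~\ref{lem:rate} therefore gives the limit in (c), whatever the sign of $\Lambda_N$. If $\Lambda_N>0$, this limit is incompatible with $r_k\to0$, so $\PP(\mathcal C)=0$. From now on let $\Lambda_N<0$.

(a) Since all $y^i_{0,l}\ne0$, the configuration at time $1$ has a positive density. With positive probability it lies in a very small ball inside $O$. Apply Lemma~\ref{lem:freeze} with $\kappa=1$.

(b) By L\'evy's zero--one law, it suffices to bound $\PP(\mathcal C\mid\F_k)$ from below on $\{\max_lm_{k,l}\le B,\ |\bar X_k|\le B\}$, uniformly in $k$, for each $B$. For $Q=\R^d$ this is Lemma~\ref{lem:freeze}.

For the box, put $\varepsilon=1/(8B)$. Require that all multipliers of step $k+1$ have modulus in $[\varepsilon,2\varepsilon]$, with signs such that $\eta^i_{k+1,l}y^i_{k,l}$ points from $\bar X_{k,l}$ towards $1/2$ (downwards if $\bar X_{k,l}=1/2$). This event has probability bounded below. On it all particles are in $Q$, and $m_{k+1,l}\le2\varepsilon m_{k,l}\le1/4$. The average moves in the chosen direction by at least $\underline w\varepsilon m_{k,l}/N$ and by at most $1/4$. Hence $\bar X_{k+1,l}$ is at distance at least $\underline w\,m_{k+1,l}/(2N)$ from $\{0,1\}$. Apply Lemma~\ref{lem:freeze} with $\kappa=\underline w/(4N)$.

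For the box we also have $|y^i_{k+1,l}|\le|\eta^i_{k+1,l}||y^i_{k,l}|+1$. If $\chi<0$, then $\E|\eta|^p<1$ for some $p\in(0,1)$, so $\sup_k\E|y^i_{k,l}|^p<\infty$. Fatou's lemma gives $\liminf_k\max_i|X^i_k|<\infty$ a.s.

(d) Fix $x$ in the interior of $Q$, and start from a configuration in a small neighbourhood of $x$ with $m_{0,1}>0$. Put $c_0=s/(4N)$. By (\ref{eq:anti}), $|\mu_{1,1}-x_1|\ge c_0m_{0,1}$ with probability at least $3/4$. Choose $G^*$ with $\PP(G_1\le G^*)\ge3/4$. When both events occur, $m_{1,1}\le4G^*m_{0,1}$. If the neighbourhood is small enough, (\ref{eq:mean}) then gives
\[
|\bar X_{1,1}-x_1|\ge\tfrac12c_0m_{0,1}\ge\frac{c_0}{8G^*}\,m_{1,1}.
\]
Apply Lemma~\ref{lem:freeze} from time $1$ with $\kappa=\min(1,c_0/(10G^*))$. It shows that, with probability bounded below, consensus occurs at a point other than $x$.

Thus, on $\{X_\infty=x\}$, the conditional probabilities $\PP(X_\infty=x\mid\F_k)$ are eventually bounded away from $1$. By L\'evy's law, this event is null.

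Finally, $X^i_{k+1}$ either equals $X^i_k$ (if $y^i_k=0$) or has a conditional law without atoms. So a.s.\ no iterate lies in a given countable set, and on $\mathcal C$ neither does the limit. Since $f(X^i_k)\to f(X_\infty)$ on $\mathcal C$, the last claim follows.
\end{proof}

\subsection{Persistence of all coordinates}\label{sec:global}

Absence of consensus does not imply that the swarm explores the whole domain, because it might keep moving in some coordinates and collapse in the others. We now exclude this. Throughout this subsection,
\begin{equation}\label{eq:window}
Q=[0,1]^d,\qquad \chi<0<\psi,\qquad \chi'<0.
\end{equation}
We condition on the initial data. Put $\delta_k=\bar X_k-\bar X_{k-1}$. Then
\begin{equation}\label{eq:y}
y^i_{k,l}=\eta^i_{k,l}y^i_{k-1,l}-\delta_{k,l},\qquad|\delta_{k,l}|\le1.
\end{equation}
We measure the activity of coordinate $l$ by an envelope of the recent moves of the consensus point:
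\[
\rho_{0,l}=1,\qquad\rho_{k,l}=\max\big(|\delta_{k,l}|,\,e^{-b}\rho_{k-1,l}\big)\in(0,1].
\]
The constants $b>0$ and $\theta\in(0,1)$ are chosen in the next lemma. We call a time $k$ \emph{$K$-regular} if at least $N/2$ particles satisfy
\begin{equation}\label{eq:regular}
\rho_{k,l}/K\le|y^i_{k,l}|\le K\rho_{k,l}^\theta\qquad\text{for all }l.
\end{equation}
The upper density of a set $S$ of times is $\limsup_n n^{-1}|S\cap[1,n]|$, and its lower density is the corresponding $\liminf$.

\begin{lemma}\label{lem:regular}
There are $b$ and $\theta$, depending only on the noise, with the following property. For every $\varepsilon>0$ there is $K\ge1$, depending only on $\varepsilon$, $d$ and the noise, such that for all $N\ge4d$ the times that are not $K$-regular have upper density at most $\varepsilon$ a.s.
\end{lemma}
\begin{proof}
Fix $l$ and omit it. For $i\ne j$ put
\[
U^{ij}_k=\max(|y^i_k|,|y^j_k|)>0,\qquad \Delta_k=\eta^i_ky^i_{k-1}-\eta^j_ky^j_{k-1}=y^i_k-y^j_k.
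\]
We have $U^{ij}_k\ge|\Delta_k|/2$ and $|\delta_k|\le U^{ij}_k+|\eta^i_k|U^{ij}_{k-1}$. Hence
\[
\max(U^{ij}_{k-1},|\delta_k|)\le V_kU^{ij}_k,\qquad V_k=1+2(1+|\eta^i_k|)\,U^{ij}_{k-1}/|\Delta_k|.
\]
By (\ref{eq:anti}) and the Cauchy--Schwarz inequality, $\E(V_k^{1/4}\mid\F_{k-1})\le C_0$, where $C_0\geq1$ depends only on the noise. The definition of $\rho_k$ gives
\begin{equation}\label{eq:low}
\big(\rho_k/U^{ij}_k\big)^{1/4}\le V_k^{1/4}\Big(1+e^{-b/4}\big(\rho_{k-1}/U^{ij}_{k-1}\big)^{1/4}\Big).
\end{equation}
Choose $b$ with $C_0e^{-b/4}\le1/2$. Since $\chi<0$, we can then choose $p,\theta\in(0,1)$ with $e^{b\theta p}\E|\eta|^p<1$. By (\ref{eq:y}) and $|\delta_k|\le\rho_k\le\rho_k^\theta$,
\begin{equation}\label{eq:up}
\big(|y^i_k|/\rho_k^\theta\big)^p\le e^{b\theta p}|\eta^i_k|^p\big(|y^i_{k-1}|/\rho_{k-1}^\theta\big)^p+1.
\end{equation}

Restore the index $l$ and define
\[
R_k=\sum_{l=1}^d\bigg(\frac1N\sum_i\Big(\frac{|y^i_{k,l}|}{\rho_{k,l}^\theta}\Big)^p+\frac1{N(N-1)}\sum_{i\ne j}\Big(\frac{\rho_{k,l}}{U^{ij}_{k,l}}\Big)^{1/4}\bigg).
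\]
By (\ref{eq:low}) and (\ref{eq:up}), $\E(R_k\mid\F_{k-1})\le qR_{k-1}+C$, where $q<1$ and $C$ depend only on $d$ and the noise. Thus $\sqrt{R_k}$ is bounded in $L^2$, and $\E(\sqrt{R_k}\mid\F_{k-1})\le\sqrt{q}\sqrt{R_{k-1}}+\sqrt C$. The martingale strong law gives
\[
\limsup_n\frac1n\sum_{k\le n}\sqrt{R_k}\le\frac{\sqrt C}{1-\sqrt q}\qquad\text{a.s.}
\]
So for some $R^*$, depending only on $\varepsilon$, $d$ and the noise, the set $\{k:R_k>R^*\}$ has upper density at most $\varepsilon$.

Suppose that $R_k\le R^*$. In each coordinate, at most $NR^*K^{-p}$ particles violate the upper bound in (\ref{eq:regular}). If $n$ particles violate the lower bound, then $n(n-1)K^{1/4}\le R^*N^2$, so $n\le1+N\sqrt{R^*}K^{-1/8}$. For large $K$ and $N\ge4d$, the total number of violators over all coordinates is at most $N/2$.
\end{proof}

Put $v=\psi/2$. Given an integer $T$, we call a time $k$ \emph{$l$-productive} if
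\[
\rho_{k+j,l}\ge e^{vj}\rho_{k,l}\qquad\text{for some }1\le j\le T+1.
\]
The next lemma is the main step. It shows that a collapsed coordinate grows, whatever the other coordinates are doing.

\begin{lemma}\label{lem:prod}
Let $\varepsilon>0$ and $K\ge1$. There are $C_1,C_2$, depending only on $\varepsilon$, $K$, $d$ and the noise, with the following property. For each $N\ge C_1e^{C_2\alpha\osc f}$ there are $T\ge1$ and $\rho_*\in(0,1)$ such that
\[
\PP(k\text{ is not }l\text{-productive}\mid\F_k)\le\varepsilon
\]
whenever $k$ is $K$-regular and $\rho_{k,l}\le\rho_*$.
\end{lemma}
\begin{proof}
Shift time so that $k=0$, and write $\rho=\rho_{0,l}$. With $a$ and $J$ from (\ref{eq:tilt}), put
\[
g=\psi/12,\qquad T=\lfloor\log N/(J+2g)\rfloor.
\]

\emph{Step 1: many particles receive large multipliers.} For a particle satisfying (\ref{eq:regular}) at time $0$, put $\Pi_j=\eta_{1,l}\cdots\eta_{j,l}$, where we omit the particle index. For $l'\ne l$ define $z_{0,l'}=K$ and $z_{j,l'}=|\eta_{j,l'}|z_{j-1,l'}+1$. By (\ref{eq:y}), $|y_{j,l'}|\le z_{j,l'}$. Let $K_1=2K\sum_{j\ge1}e^{-\psi j/2}$. We call the particle a \emph{runner} if
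\begin{equation}\label{eq:runner}
|\Pi_j|\ge K_1e^{\psi j}\ \ (1\le j\le T),\qquad\big|\log|\Pi_T|-aT\big|\le gT,\qquad\max_{l'\ne l}z_{T,l'}\le K_2.
\end{equation}
Given $\F_0$, these events are independent for different particles.

Tilt the law of each noise vector of the particle by $|\eta_l|e^{-\psi}$, and again call the result $\tilde\PP$. The increments of $\log|\Pi_j|$ now have mean $a>\psi$ and are unbounded above. So the first condition in (\ref{eq:runner}) holds for all $j\ge1$ with a probability $2c_1>0$. The probability of the second tends to $1$ as $T\to\infty$.

Since $\chi'<0$, we have $\tilde\E\log|\eta_{l'}|<0$. Also $\tilde\E|\eta_{l'}|<\infty$. Thus $\tilde\E|\eta_{l'}|^p<1$ for some $p\in(0,1)$, and $\sup_T\tilde\E z_{T,l'}^p<\infty$. We can therefore fix $K_2\ge1$ such that (\ref{eq:runner}) has $\tilde\PP$-probability at least $c_1$ for all large $T$. Undoing the tilt,
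\[
\PP(\text{runner})\ge c_1e^{\psi T-(a+g)T}=c_1e^{-(J+g)T}.
\]
The number of runners is binomial with mean at least $c_1e^{gT}/2$. For any fixed $n$ and all large $N$, there are at least $n$ runners with probability at least $1-\varepsilon/3$.

\emph{Step 2: runners outpace the consensus point.} If time $0$ is not $l$-productive, then
\begin{equation}\label{eq:slow}
|\delta_{j,l}|<e^{vj}\rho
\end{equation}
for $1\le j\le T+1$. Suppose that (\ref{eq:slow}) holds for $j\le T$. Solving (\ref{eq:y}) for a runner, we get
\[
y_{T,l}=\Pi_T\Big(y_{0,l}-\sum_{j=1}^T\frac{\delta_{j,l}}{\Pi_j}\Big),\qquad
\sum_{j=1}^T\frac{|\delta_{j,l}|}{|\Pi_j|}\le\frac{\rho}{2K}\le\frac{|y_{0,l}|}2.
\]
Therefore
\begin{equation}\label{eq:ypm}
y_-:=\frac{\rho}{2K}\,e^{(a-g)T}\le|y_{T,l}|\le2K\rho_*^\theta e^{(a+g)T}=:y_+.
\end{equation}
Choose $\rho_*\in(0,1)$ so small that $y_+\le1/2$ and $\alpha\,{\rm Lip}(f)\,y_+\le1/2$.

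\emph{Step 3: a runner moves the consensus point.} Condition on $\F_T$, on the event that (\ref{eq:slow}) holds for $j\le T$ and there are at least $n$ runners. Select $n$ of them. For a selected runner $i$, let
\[
E_i=\{X^i_{T+1}\in Q,\ |\eta^i_{T+1,l}|\le1\}.
\]
All coordinates of $y^i_T$ have modulus at most $K_2$. So $E_i$ occurs if all multipliers of the runner have modulus at most $1/(2K_2)$ and direct it from $\bar X_T$ towards the centre of $Q$. Hence the events $E_i$, which are conditionally independent, have probability at least some $p_1>0$ depending only on $K_2$, $d$ and the noise. Fix $n$ with $(1-p_1)^n\le\varepsilon/3$.

Let $t=e^{v(T+1)}\rho$. To bound $\PP(E_i,\ |\delta_{T+1,l}|<t)$, condition also on all noise variables of step $T+1$ other than $\xi^i_{T+1,l}$. Put $z=\eta^i_{T+1,l}y^i_{T,l}$. The event $E_i$ confines $z$ to an interval contained in $[-y_+,y_+]$. On this interval,
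\[
\delta_{T+1,l}=\frac{zW(z)+M_1}{W(z)+M_0},\qquad W(z)=e^{-\alpha(f(X^i_{T+1})-f_m)}\in[\underline w,1],
\]
where $M_1$ and $M_0\in[0,N-1]$ are the contributions of the other particles and do not depend on $z$. Thus $|\delta_{T+1,l}|<t$ implies $|zW(z)+M_1|<Nt$.

The function $zW(z)$ is Lipschitz. By the choice of $\rho_*$, its derivative is at least $W(z)/2\ge\underline w/2$ almost everywhere. So the admissible values of $z$ form a set of length at most $4Nt/\underline w$. The conditional density of $z$ is at most $1/(sy_-)$, and $N\le e^{(J+2g)(T+1)}$. It follows that
\[
\PP(E_i,\ |\delta_{T+1,l}|<t\mid\F_T)\le\frac{4Nt}{\underline w\,s\,y_-}\le\frac C{\underline w}\,e^{(J+3g+v-a)T}=\frac C{\underline w}\,e^{-\psi T/4}.
\]

Combining the three steps, the probability that time $0$ is not $l$-productive is at most
\[
2\varepsilon/3+Cn\,\underline w^{-1}e^{-\psi T/4}.
\]
This is at most $\varepsilon$ if $C_2=4(J+2g)/\psi$ and $C_1$ is large enough.
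\end{proof}

\begin{theorem}\label{th:global}
Assume (\ref{eq:window}). There are $C_1,C_2$, depending only on $d$ and the noise, such that the following holds almost surely for each
\begin{equation}\label{eq:N0}
N\ge C_1e^{C_2\alpha\osc f}.
\end{equation}
For every non-empty open set $O\subset Q$, the times at which some particle is in $O$ have positive lower density, and
\begin{equation}\label{eq:best}
f^{\rm best}_k-f_m=O\big((\log k/k)^{1/d}\big)\qquad\text{as }k\to\infty.
\end{equation}
\end{theorem}
\begin{proof}
Put $\varepsilon=1/(10d(1+b/v))$. Take $K$ from Lemma~\ref{lem:regular}, and then $C_1\ge4d$, $C_2$, $T$ and $\rho_*$ from Lemma~\ref{lem:prod}. Fix $l$. Call $k$ \emph{bad} if $\rho_{k,l}\le\rho_*$ and $k$ is not $l$-productive. This event is $\F_{k+T+1}$-measurable. Lemma~\ref{lem:prod} and the martingale strong law, applied along each residue class modulo $T+1$, show that the times which are both bad and $K$-regular have upper density at most $\varepsilon$. By Lemma~\ref{lem:regular}, all bad times have upper density at most $2\varepsilon$.

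The next argument is deterministic. Let $x_k=\log(\rho_*/\rho_{k,l})$, so that $x_0<0$ and $x_{k+1}\le x_k+b$. Consider an interval $[k_1,k_2]$ on which $x_k\ge0$, with $x_{k_1-1}<0$. Suppose that it contains $m$ times, of which $m'$ are bad.

Walk through the interval from $k_1$. From a bad time $k$, go to $k+1$; then $x$ increases by at most $b$. From any other time $k$, go to a time $k+j$ with $1\le j\le T+1$ and $x_{k+j}\le x_k-vj$. The last time $k^*\le k_2$ on this walk satisfies $k^*-k_1\ge m-1-T$. Since $x_{k_1}\le b$,
\[
0\le x_{k^*}\le b+bm'-v(m-1-T-m').
\]
Put $x^*=2b(b/v+T+1)$. If $x_k>x^*$ somewhere in the interval, then $m>x^*/b$, so $b+v(T+1)<vm/2$. The last display then gives $m\le2(1+b/v)m'$. We sum this over the excursions of $x$ above $0$ up to time $n$, including the unfinished one. It follows that $\{k:x_k>x^*\}$ has upper density at most $4(1+b/v)\varepsilon$.

Call $k$ \emph{favourable} if it is $K$-regular and $\rho_{k,l}\ge\rho_*e^{-x^*}$ for all $l$. The favourable times have lower density at least $1-\varepsilon-4d(1+b/v)\varepsilon\ge1/2$. At such a time, some particle satisfies
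\[
\rho_*e^{-x^*}/K\le|y^i_{k,l}|\le K\qquad\text{for all }l.
\]
Since $\boldsymbol\eta$ has a continuous positive density, the conditional density of $X^i_{k+1}$ on $Q$ is then at least a fixed $c>0$. The first claim follows from the martingale strong law, applied to a countable base of open sets.

Let $x_{\min}$ be a minimizer and let $0<t\le1$. The probability that none of the steps following the first $n$ favourable times puts a particle in $Q$ within distance $t$ of $x_{\min}$ is at most $(1-c't^d)^n$. For $t=(2\log n/(c'n))^{1/d}$ this is summable in $n$. The $n$-th favourable time is eventually at most $3n$. Hence the Borel--Cantelli lemma and the Lipschitz continuity of $f$ give (\ref{eq:best}).
\end{proof}

\subsection{The phase diagram and the effect of jumps}\label{sec:phase}

\begin{theorem}\label{th:phase}
Let $Q=[0,1]^d$, and let $f$ have at most countably many global minimizers.
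\begin{itemize}
\item[(i)] If $\E|\eta|<1$, there is $N_1$, depending only on the law of $\eta$, such that for $N\ge N_1$ consensus occurs a.s.\ and $\lim_kf^{\rm best}_k>f_m$ a.s.
\item[(ii)] If $\E\log|\eta|<0<\log\E|\eta|$ and $\chi'<0$, then for $N$ as in (\ref{eq:N0}) consensus a.s.\ does not occur and $\lim_kf^{\rm best}_k=f_m$ a.s.
\item[(iii)] If $\E\log|\eta|>0$, then for every $N$, with positive probability all particles leave $Q$ for ever and $\lim_kf^{\rm best}_k>f_m$.
\end{itemize}
In particular, suppose that the components of $\boldsymbol\eta$ are independent, $\psi\ne0$, $\chi\ne0$ and $N$ is large. Then the global minimum is found almost surely if and only if $\E\log|\eta|<0<\log\E|\eta|$.
\end{theorem}
\begin{proof}
In case (i), $\chi<\psi<0$, and $\Lambda_N<0$ for large $N$ by Theorem~\ref{th:L1}. Apply parts (b) and (d) of Theorem~\ref{th:dich}. Case (ii) follows from Theorem~\ref{th:global}.

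In case (iii), the random walks $\log|\eta^i_{1,1}\cdots\eta^i_{k,1}|$ are independent, have positive drift, and have increments that are unbounded above. So with positive probability $|\eta^i_{1,1}\cdots\eta^i_{k,1}y^i_{0,1}|>1$ for all $i$ and all $k\ge1$. On this event, by induction, no particle is in $Q$ at any time $k\ge1$, and $\bar X_k=\bar X_0$. The initial particles are a.s.\ not minimizers.
\end{proof}

\begin{corollary}\label{cor:jumps}
Let $Q$ and $f$ be as in Theorem~\ref{th:phase}. Consider (\ref{eq:eta}) with standard Gaussian jump sizes and fixed $\beta,\sigma,\gamma>0$ and $\lambda\ge0$. Let $Z$ be a standard Gaussian variable, suppose that $\E\log|1+\gamma Z|\le0$, and put
\begin{equation}\label{eq:lambdac}
\lambda_c=\frac{\beta}{\E|1+\gamma Z|-1}.
\end{equation}
For each sufficiently small $h$, the following holds for all sufficiently large $N$. If $\lambda<\lambda_c$, in particular if there are no jumps, the particles a.s.\ converge to a point that is not a global minimizer, and $\lim_kf^{\rm best}_k>f_m$. If $\lambda>\lambda_c$, then $f^{\rm best}_k\to f_m$ a.s.
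\end{corollary}
\begin{proof}
Given $\nu=n$, the components of $\boldsymbol\eta$ are independent Gaussians with mean $1-\beta h$ and variance $\sigma^2h+n\gamma^2$. For $n=0$, Taylor expansion and the Gaussian tail bound give
\[
\E|\eta|=1-\beta h+o(h),\qquad \E\log|\eta|=-(\beta+\sigma^2/2)h+o(h).
\]
The case $n=1$ has probability $\lambda h+O(h^2)$, and the cases $n\ge2$ contribute $O(h^2)$ to each expectation in (\ref{eq:exps}). With $e_1=\E|1+\gamma Z|>1$ and $e_0=\E\log|1+\gamma Z|\le0$, we obtain, as $h\to0$,
\[
\frac\psi h\to\lambda(e_1-1)-\beta,\qquad\frac\chi h\to\lambda e_0-\beta-\frac{\sigma^2}2,\qquad\frac{\chi'}h\to\lambda e_1e_0-\beta-\frac{\sigma^2}2.
\]
The last two limits are negative, and the first has the sign of $\lambda-\lambda_c$. Apply Theorem~\ref{th:phase}.
\end{proof}

\section{Numerical examples}\label{sec:num}

We evaluate the threshold for published experiments; no new simulations are reported. For a Gaussian variable with mean $m$ and standard deviation $\varsigma$, the first absolute moment is
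\[
2\varsigma\,\varphi(m/\varsigma)+m\big(2\Phi(m/\varsigma)-1\big),
\]
where $\varphi$ and $\Phi$ are the standard normal density and distribution function. For (\ref{eq:eta}) with Gaussian jumps, $\E|\eta|$ is a Poisson mixture of such terms.

Take $\beta=1$, $h=0.01$ and no jumps. Numerically, $\E\eta^2=1$ at $\sigma\approx1.41$, $\E|\eta|=1$ at $\sigma\approx5.09$, and $\E\log|\eta|=0$ at $\sigma\approx15.6$. The value $\sigma=5.1$, used for the Rastrigin function in \cite{CJLZ} and \cite{KST}, is thus very close to the threshold of Theorem~\ref{th:L1}.

For $\gamma=1$ we have $\E|1+Z|\approx1.1666$ and $\E\log|1+Z|\approx-0.21$. So Corollary~\ref{cor:jumps} applies, with $\lambda_c\approx6.0\,\beta$. The intensities $20$ and $90$ chosen in \cite{KST} both exceed $\lambda_c$. Table~\ref{tab} lists $\E|\eta|$ at the start of their runs, with $\sigma$ normalized as in their Euler scheme.

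\begin{table}[ht]
\centering
\caption{$\E|\eta|$ and the success rates reported in \cite{KST} for $\alpha=30$ and $20\le N\le100$.}\label{tab}
\begin{tabular}{l c c c c}
\hline\hline
Objective & $\sigma$ & $\lambda$ & $\E|\eta|$ & Success rate (\%)\\
\hline
Rastrigin & 5.1 & 0 & 1.0001 & 87--100\\
Rastrigin & 5.1 & 20 & 1.04 & 90--100\\
Rosenbrock & 5 & 0 & 0.9990 & 3--6\\
Rosenbrock & 5 & 90 & 1.20 & 20--74\\
\hline
\end{tabular}
\end{table}

This comparison is only suggestive. The swarms are small, and at such $N$ the error term of Theorem~\ref{th:L1} is too large to determine the sign of $\Lambda_N$ in the two rows without jumps. In addition, \cite{CJLZ} uses mini-batches, and the runs with jumps in \cite{KST} use time-dependent coefficients.

\section{Concluding remarks}

Premature convergence of the finite CBO scheme is governed by one exponent of the noise, which for large swarms is close to $\log\E|\eta|$. For small time steps, Wiener noise alone cannot make this exponent positive, whereas jumps can. This gives a rigorous form of the advantage of jumps observed in \cite{KST}.

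Several questions remain open. The critical cases $\Lambda_N=0$ and $\chi=0$ are not covered, nor is the case $\chi<0<\psi$ with $\chi'\ge0$. Theorem~\ref{th:global} uses a bounded domain, and we do not know whether the dependence of (\ref{eq:N0}) on $\alpha$ is necessary. Finally, it would be of interest to describe the long-time law of the consensus point in the intermediate phase.

\end{document}
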